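# Superfluid transition of infinite order in a correlated defect network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superflow along the defects of solid ⁴He has been modeled by XY models with correlated quenched disorder. Scaling arguments and simulations for these models give a superfluid density that vanishes with an exponent $\nu\ge1$. We analyze rigorously a network of straight lines gathered into three intersecting families of random walls. For sufficiently thick walls we determine the superfluid transition temperature $T_s$ exactly, and prove that $\rho_s$ vanishes there faster than any power of $T_s-T$. Long-range order survives up to $T_c\approx2T_s$. Between the two temperatures the network carries a condensate but has no superfluid density in any direction.

---

The torsional oscillator anomaly of solid ⁴He [1] is now attributed to elasticity [2]. However, dislocation cores can be superfluid [3], and mass flow through the solid has been observed [4]. It therefore remains of interest to know how superfluidity sets in on a network of extended defects.

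Meier, Wallin and Teitel [5] addressed this question with XY models on networks of lines and planes. They used simulations together with the Harris criterion [6], as extended by Weinrib and Halperin [7] to coupling correlations decaying as $r^{-a}$. They concluded that $\rho_s\sim(T_c-T)^\nu$ with $\nu\ge1$, so that $d\rho_s/dT$ stays finite. The Weinrib–Halperin value $\nu=2/a$ is 1 for lines and 2 for planes. Rigorous bounds of Harris type [8] concern a finite-size correlation length and do not control $\rho_s$.

More is expected for a single family of parallel layers [9,10]. There, rare-region arguments predict that thick slabs acquire Kosterlitz–Thouless order on their own, giving the parallel stiffness an essential singularity. The perpendicular stiffness is limited by rare weak layers and sets in linearly at a lower temperature. On the rigorous side, order is known for XY models on percolation clusters [11], and percolation is known on randomly stretched lattices [12]. Condensation without superfluidity has been proved for a one-dimensional ground state [13].

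In this work we treat a network with three equivalent, intersecting families of defects. The weak-layer mechanism of Refs. [9,10] now acts in every direction, and near the transition no finite stack of walls orders on its own. We prove that the transition is then smoother than any finite $\nu$ allows.

We consider
$$
\mathcal H=-\sum_{\mathbf r,\mu}J_\mu(\mathbf r)\cos[\theta(\mathbf r+\hat\mu)-\theta(\mathbf r)]\tag{1}
$$
on a periodic cubic lattice of side $L$. Divide each axis into slots of $w$ sites, with $w$ even and $L$ a multiple of $w$. Each slot is independently a *wall* with probability $p=1-q$, and is otherwise empty. We set $J_\mu(\mathbf r)=J$ if both coordinates of $\mathbf r$ transverse to $\mu$ lie in walls, and $J_\mu(\mathbf r)=0$ otherwise.

As in the $\delta=1$ model of Ref. [5], the superfluid is confined to straight lines along the three axes. Because the lines are gathered into walls, the coupling correlation is that of planar disorder, $a=1$. Consecutive walls are separated by a *gap* of $\ell\ge0$ empty slots, with probability $pq^\ell$. A gap is crossed only by disjoint chains of $w\ell+1$ bonds.

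Let $Z(A)$ be the partition function with phase shifts $A$ on the bonds, and let $h$ be the indicator of the bonds crossing one plane $x=\text{const}$. With $[\,\cdot\,]$ the disorder average and $M=|\sum e^{i\theta}|$, define
$$
\Upsilon=-\partial_\varphi^2\ln Z(\varphi h)\big|_{0},\qquad
\rho_s=\limsup_{L\to\infty}\frac{T[\Upsilon]}{L},\qquad
n_0=\liminf_{L\to\infty}\frac{[\langle M^2\rangle]}{L^6}.\tag{2}
$$
Here $T[\Upsilon]/L$ is the helicity modulus of Ref. [5]. Let $T_c=\sup\{T:n_0>0\}$, and put
$$
K=\frac JT,\qquad \lambda=\frac{I_1(K)}{I_0(K)},\qquad s=\frac{\ln q}{w\ln\lambda}.\tag{3}
$$
Define $T_s$ by $s=1$, that is, by $\lambda^w=q$. For large $w$ we have $T_s\simeq2J\ln(1/q)/w$ and $s\simeq T_s/T$.

**Theorem.** *Fix $0<p<1$. For all sufficiently large $w$ the following hold.*

*(a) $\rho_s>0$ if and only if $T<T_s$. For every $n$, $\rho_s=O\big((T_s-T)^n\big)$ as $T\uparrow T_s$.*

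*(b) $T_c>T_s$, and $T_c/T_s\to2$ as $w\to\infty$.*

*(c) There is $c(p)>0$ such that, if the empty bonds are given any couplings in $[0,cJ/w^2]$, then $\rho_s$ still vanishes identically in a neighborhood of $T_c$.*

The thresholds have a simple origin. The weakest gap in a sample transmits about $L^{-1/s}$ per chain and is crossed by about $L^2$ chains, so order needs $s\ge1/2$. Stiffness needs a finite mean resistance, which is $s>1$. The main difficulty is to show that these conditions are essentially sufficient. We first collect some inequalities, then prove the upper bounds, and finally construct the ordered and superfluid states.

Write $G(a,b)=\langle\cos(\theta_a-\theta_b)\rangle$. We use five known results, the first four valid for XY ferromagnets on any finite graph.

(i) For integer vectors $k$, the observables $\cos k\cdot\theta$ have nonnegative means and covariances. Their means therefore increase with every coupling [14].

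(ii) For any phase shifts, $|\langle e^{ik\cdot\theta}\rangle_A|\le\langle\cos k\cdot\theta\rangle_0$ [15].

(iii) Suppose the bonds are divided into an inner and an outer set that share only the sites $S$. For $u$ inside and $v$ outside or in $S$, $G(u,v)\le\sum_{x\in S}G_{\rm in}(u,x)G(x,v)$ [16].

(iv) Fields along $\theta=0$ decrease $\langle\sin\theta_u\sin\theta_v\rangle$ [17].

(v) On the infinite square lattice at large $K$, $G(0,x)\ge c(1+|x|)^{-1/4}$ [18].

By (ii), $Z(\varphi h)/Z(0)$ decreases with every coupling, so $\Upsilon$ increases (see also Ref. [19]). We also have, for every $A$,
$$
-\partial_\varphi^2\ln Z(A+\varphi h)\le\Upsilon .\tag{4}
$$
This is the XY analog of an inequality of Ref. [20]. To see it, write two replicas as $u\pm v$. Then $Z(a+b)Z(a-b)$ is the integral of $\exp\sum_e 2K_e\cos(\nabla_e u-a_e)\cos(\nabla_e v-b_e)$. Expanding the exponential shows that this is a positive semidefinite kernel in $(a,b)$. The Cauchy–Schwarz inequality with $2a=A+\varphi h$ and $2b=A-\varphi h$ gives
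$$
Z(A)^2Z(\varphi h)^2\le Z(A+\varphi h)Z(A-\varphi h)Z(0)^2,
$$
and Eq. (4) follows at order $\varphi^2$.

A *link* is a subsystem attached to the rest at only two sites. Integrating out its interior leaves a weight $\Phi(\theta)=1+2\sum_{n\ge1}\tau^{(n)}\cos n\theta$, with all $\tau^{(n)}\ge0$. We call $\tau=\tau^{(1)}$ its *transmission*. Transmissions multiply in series, and a single bond has $\tau=\lambda$.

Take any subnetwork of disjoint links. Let $\gamma,\gamma'$ be independent copies of a random self-avoiding path in it, and put $W=\prod_{e\in\gamma\cap\gamma'}\tau_e^{-2}$. Then
$$
G(a,b)\ge(\mathbb EW)^{-1/2},\qquad \Upsilon\ge(\mathbb EW-1)^{-1}.\tag{5}
$$
In the first bound the path joins $a$ to $b$. In the second it is a loop winding once around the $x$ direction.

We prove this by the Nishimori-line method of Ref. [21]. Draw uniform angles $\theta^*$ at the link ends and independent noises $\omega_e$ with densities $\Phi_e$, and set $A_e=\nabla_e\theta^*-\omega_e$. Given $A$, the law of $\theta^*$ is the Gibbs measure with shifts $A$. The quantity $X=\mathbb E_\gamma\prod_{e\in\gamma}e^{iA_e}/\tau_e$ satisfies $\mathbb E|X|^2\le\mathbb EW$.

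For a path, $\mathbb E\,\bar Xe^{i(\theta_a^*-\theta_b^*)}=1$, so (ii) gives $1\le G(a,b)\,\mathbb E|X|$. For a loop, add $\varphi h$ to $A$, so that $\mathbb EX=e^{i\varphi}$. The density of $A$ is then proportional to $Z(A-\varphi h)$, and by Eq. (4) its Fisher information is at most $\Upsilon$. The Cramér–Rao inequality gives the second bound.

Equation (5) sees weak links only at order $\tau^2$, which would miss both thresholds. We recover first order by bundling them. Consider two disjoint systems in which $G(a,x_i)\ge g$ and $G(y_i,b)\ge g$. Join $x_i$ to $y_i$ by $N$ links of transmission at least $F$, each containing a series bond with $K\ge1$. Then
$$
G(a,b)\ge\tfrac1{10}g^2\min(1,NF).\tag{6}
$$
Indeed, lower each series bond to $K=1$. This leaves $\tau\ge0.44F$ and $\Phi\le e/I_0(1)<2.2$. By (i), adding link $i$ raises $G(a,b)$ by at least $0.4F$ times the covariance of $\cos(\theta_a-\theta_b)$ and $\cos(\theta_{x_i}-\theta_{y_i})$. Again by (i), this covariance is at least $g^2/2-G(a,b)$. Each link therefore adds at least $Fg^2/10$ until $G(a,b)$ reaches $g^2/4$.

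We now derive the upper bounds, with constants that may depend on $K$ and $w$. A chain has $\Phi\ge e^{-2K}$ and $\tau^{(n)}\le(\tau/\lambda)I_n(K)/I_0(K)$. Hence
$$
\Phi=1+O(\tau),\qquad|\Phi(\theta+i\delta)|\le\Phi(\theta)e^{C\tau\delta^2}\quad(|\delta|\le1).\tag{7}
$$

Suppose $s<1/2$. Choose $2s<b<1$, and divide the $x$ axis into $n$ equal arcs. With probability tending to one, each arc contains $\lceil b\ln L/\ln(1/q)\rceil$ consecutive empty slots. The chains across these stretches have $\tau=o(L^{-2})$, so their total weight tends to 1 uniformly. Without them the system falls into slabs of width at most $2L/n$. Thus $n_0\le2/n$ for every $n$, and so $n_0=0$.

To bound $\Upsilon$, wire a set of planes $x=\text{const}$ by making all couplings within them infinite. This increases $\Upsilon$ and leaves a ring of segments with stiffnesses $\Upsilon_i$. Assign fractions $\phi_i$ of the twist to the segments. Applying Eq. (4) to each gives $\Upsilon\le\sum\phi_i^2\Upsilon_i$.

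Differentiating once with respect to the phase of each end plane gives $\Upsilon_i=\sum K_uK_v\langle\sin\theta_u\sin\theta_v\rangle$. Here $u$ and $v$ are the sites bonded to the two planes. Optimizing over $\phi_i$ and using (iv),
$$
\Upsilon\le\Big(\sum_i\Upsilon_i^{-1}\Big)^{-1},\qquad\Upsilon_i\le K^2\sum_{u,v}G_i(u,v),\tag{8}
$$
where $G_i$ is computed with the end planes removed.

Fix $n$, and wire the central plane of every $n$th wall. Each segment then contains $n$ gaps, whose chains have transmissions $\tau_1,\dots,\tau_n$. Apply (iii) at the far side of each gap in turn, taking as inner set all bonds before that plane. This gives
$$
\Upsilon_i\le K^2\,\tau_1\cdots\tau_n\sum_{u_0,\dots,u_{n+1}}\Gamma(u_0,u_1)\cdots\Gamma(u_n,u_{n+1}).\tag{9}
$$
The $u_j$ are transverse positions in walls, and $\Gamma$ is any upper bound for correlations between wall sites of a segment. We claim that for $T$ close enough to $T_s$, $\Gamma$ can be chosen to depend only on the $y$ and $z$ walls, with
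$$
[\Gamma(u,v)^{n+1}]^{1/(n+1)}\le C_n(1+|u-v|)^{-2.8}.\tag{10}
$$

To prove this we use a complex rotation [22]. In each of the directions $\pm y,\pm z$ from $u$, let shell $k$ consist of the slots at distance between $2^k$ and $2^{k+1}$. Let $S$ be the sum of $\lambda^{-w\ell}$ over the gaps in a shell with $1\le\ell\le\ell_*$. Its mean is asymptotic to $2^k\Xi$, where
$$
\Xi=p^2\sum_{\ell=1}^{\ell_*}(q/\lambda^w)^\ell .
$$
At $T_s$ we have $\Xi=p^2\ell_*$, so $\Xi$ can be made as large as we like in a neighborhood of $T_s$.

The summands of $S$ are bounded and have finite range of dependence. Hence $S\ge\max(2^{k-1}\Xi,\,4\lambda^{-w\ell_*})$ in all four directions and for all $k\ge k_0$, where $\Pr(k_0>k)\le Ce^{-c2^k}$.

Use the shells with $k\ge k_0$ that are closer to $u$ than $v$ is, in the maximum norm. Let $a_y$ and $a_z$ increase outward by $4\lambda^{-w\ell}/S$ across each selected gap, and so by 4 across each shell. Shift $\theta$ by $i\max(a_y,a_z)$. In shell $k$ this affects $O(nw^22^k)$ chains per gap. By Eq. (7), the cost in the exponent is at most $Cnw^2/\Xi$ per shell, which is below 2 for large $\Xi$. Each shell thus gains a factor $e^{-2}$, and we may take $\Gamma=Ce^{2k_0}(1+|u-v|)^{-2/\ln2}$. This proves Eq. (10).

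By Hölder's inequality, the sum in Eq. (9) has mean at most $C_nL^2$. Apply the law of large numbers to the segments in Eq. (8), using $\Upsilon\le KL$ on the exceptional event. The result is
$$
\rho_s\le C_n[\tau^{-1}]^{-n},\qquad[\tau^{-1}]=\frac p\lambda\sum_{\ell\ge0}(q/\lambda^w)^\ell .\tag{11}
$$
The series diverges as $(T_s-T)^{-1}$. Hence $\rho_s=O((T_s-T)^n)$, and $\rho_s=0$ at $T_s$. By monotonicity $\rho_s=0$ above $T_s$ as well.

We turn to the lower bounds. By monotonicity it suffices to treat $1/2<s\le1.1$, where $\lambda^w\ge q^2$ and $K$ is of order $w$. Constants now depend only on $p$ unless stated otherwise. In the spirit of Ref. [12], we coarse-grain each axis, using the scales
$$
m_1=w/2,\qquad m_k=mD^k\ \ (k\ge2),\qquad N_k=\prod_{i\le k}2m_i .
$$
The constant $D=D(p)$ is fixed below. We then take $m$ large, and $w$ larger still.

A *cell* of level 0 is a lattice plane in a wall, and is called good. A cell of level $k\ge1$ has two *flanks*, each made of $m_k$ consecutive good cells of level $k-1$. They are separated by a possibly empty *middle*. A level-1 cell runs from the center of one wall to the center of the next, and its middle is the gap.

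For $k\ge2$, start with a flank and scan to the right until $2m_k$ consecutive good cells appear. What precedes them is the middle. The first $m_k$ of them close the cell, and the rest open the next one. A middle thus consists of $j\ge0$ bad cells, each preceded by fewer than $2m_k$ good ones.

Place the origin at the center of a slot. Condition on that slot being a wall, and on the cells of the first flank being good at every level. The cells of each level are then independent and identically distributed. The *core* of a cell is the union of the cores of its flank cells, and consists of $N_k$ planes.

A *box* of level $k$ is a product of three good level-$k$ cells. Its core is an array of $(2m_k)^3$ sub-boxes, arranged in eight octants. Neighboring sub-boxes are joined directly by bonds, unless a nonempty middle separates them. In that case they are joined by a *passage*. This is the link formed by the part of the lattice between them, attached by one bond to a prescribed core site on each side. The passages of all levels in a box are disjoint. Our rule for good cells, given below, will ensure that every passage of a level-$k$ box has
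$$
\tau\ge m_k^{-1/15}.\tag{12}
$$
We first work out the consequences.

A random path between two core sites of a box is built recursively.

1. Choose a uniform sub-box, called a waypoint, in the octant of each end.
2. Join the first end's sub-box, the two waypoints, and the second end's sub-box, in this order, by three axis-parallel legs each. If an end is specified as lying on a face, take the adjoining leg normal to that face.
3. Erase loops. If a single step remains, replace it by the other three sides of a plaquette whose sideways steps stay within octants.
4. At each direct interface of this coarse path choose a bond uniformly. Repeat the construction inside each sub-box.

The coarse path has $O(m_k)$ steps. It crosses each of the three midplanes at most once, and at any given place with probability $O(m_k^{-2})$.

Call an end *spread* if it is uniform on a face of the box. Say that it has *level $j$* if it is uniform on a face of a fixed level-$j$ box in the core, so that level 0 means a fixed site. Ends are chosen independently. If both are spread, any given sub-box is visited with probability $O(m_k^{-2})$, because each leg lies on a line fixed by two uniform coordinates.

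We enlarge $W$ by charging $\lambda^{-2}$ to each common core site instead of each common bond. It remains a positive semidefinite kernel in $(\gamma,\gamma')$. By Cauchy–Schwarz, bounds for two paths with the same law then extend to paths with different laws.

Let $1+\delta(B)$ be the maximum of $\mathbb EW$ over spread ends in a level-$k$ box $B$. We claim that
$$
\begin{aligned}
\delta(B)&\le m_k^{-3/2},&&\\
\mathbb EW&\le\alpha_j&&\text{for one spread end and one of level }j,\\
\mathbb EW&\le\Lambda&&\text{for arbitrary ends.}
\end{aligned}\tag{13}
$$
Here $\alpha_0$ and $\Lambda=\alpha_0^2+1$ depend only on $p$, and $\alpha_j=1+\sum_{i\ge j}m_i^{-1/3}$ for $j\ge1$.

The proof uses two elementary facts about variables with values in $[1,\Lambda]$. For any $R\ge1$,
$$
\mathbb E\,QR\le\mathbb EQ+\Lambda\,\mathbb E(R-1),\qquad
\mathbb E\prod_bQ_b\le\exp\Big(\Lambda\sum_b\mathbb E(Q_b-1)\Big).\tag{14}
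$$
The second inequality assumes that the $Q_b$ split into two families, each mutually independent. It follows from Cauchy–Schwarz and $Q^2\le1+2\Lambda(Q-1)$.

Let $\mathcal S$ be the event that one path visits a sub-box in which the other enters or leaves a level-$k$ passage. It has probability $O(m_k^{-1})$ in general, and $O(m_k^{-2})$ for spread ends. Common passages occur only on $\mathcal S$. By Eq. (12), together they cost at most $m_k^{2/5}$.

For $k=1$ a path has $O(w)$ sites, so the site charges multiply to at most $C$. For spread ends the mean number of common sites is $O(1/w)$, and $\lambda^{-2}-1=O(1/w)$. Therefore $\delta\le Cw^{-2}+Cw^{-8/5}$. For arbitrary ends $\mathbb EW\le C$. This proves Eq. (13) at level 1.

For $k\ge2$, fix the two coarse paths. Let $Q_b\le\Lambda$ be the mean overlap weight in a common sub-box $b$, given the ends of both paths in $b$. Let $R$ be the product over those $b$ in which all four ends are spread. Sub-boxes of the same checkerboard color share no interface, so Eq. (14) gives
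$$
\mathbb E(R-1)\le2\Lambda\sum_{b\ \rm common}\delta(b)\le Cm_km_{k-1}^{-3/2}.
$$
Only a bounded number of common sub-boxes are omitted from $R$, so $\mathcal S$ contributes at most $Cm_k^{2/5}\Pr(\mathcal S)$. For spread ends we obtain
$$
\delta(B)\le\frac{C_0}{m_k}\operatorname*{avg}_b\delta(b)+Cm_k^{-8/5}\,\mathbf 1\{B\text{ has a nonempty middle}\}.\tag{15}
$$
This gives the first claim in Eq. (13).

Now let one end have level $j<k$. Off $\mathcal S$, only its sub-box can be omitted from $R$, and there the other ends are spread. By Eq. (14), the bound from level $k-1$ grows by at most $m_k^{-1/3}$. This gives the second claim.

Finally take two fixed ends. If they share a sub-box, the bound is inherited. Otherwise, off $\mathcal S$, their two sub-boxes have independent factors, because no coarse path is a single step. Hence $\mathbb EW\le\alpha_0^2+m_k^{-1/3}$, completing the induction.

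Consider next a rectangular array of level-$k$ boxes built from consecutive good cells, with at most $2m_{k+1}$ boxes per side. Use a fixed coarse path through it. Equations (13) and (14) give $\mathbb EW\le2\Lambda^2$. By Eq. (5), any two core sites of the array satisfy
$$
G\ge g=g(p)>0.\tag{16}
$$
For $k=0$ this follows directly from $\lambda^{3w}\ge q^6$.

We now specify which cells are good. Fix an exponent $\kappa\in\{1,3/4\}$ and an integer $r$. Give each level-$k$ cell two weights, $V$ and $v=\max(1,V/m_k^{2\kappa})$. At level 1 put
$$
V=F^{-\kappa}\tilde F^{\kappa-1},\qquad F=\lambda^{w\ell+1},\qquad\tilde F=\min(F^{1/4},r^{3/2}F).
$$
At higher levels put $V=C_1^{j+1}v_1\cdots v_j$, where the $v_i$ belong to the bad cells of the middle and $C_1(p)$ is chosen below. The cell is *good* if $V\le m_k^{1/20}$.

For part (b) we take $\kappa=1$ throughout, and fix $\sigma$ with $1/2<\sigma<s<1$.

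For part (a) we fix $1<\sigma<s\le1.1$. Here the constant factor lost at each gap matters, since $[\tau^{-1}]$ is large near $T_s$. We compensate with rare transverse regions that contain no gaps.

By (v) and (i), there is $R_0$ such that the bound in (v), with $c$ halved, holds for $|x|\le2r$ in a square of side $2R_0+1$. Choose $j_*$ with $N_{j_*}>2R_0+1$. A *clean point* of a cell is a central plane of a level-$j_*$ cell that lies in its core and contains no empty slot. We take $\kappa=3/4$ up to a large level $k_*>j_*$, and $\kappa=1$ above it. At level $k_*$, a good cell is also required to have a clean point. Passages of level $k_*+1$ are attached at clean points.

To verify Eq. (12), let $f$ be the correlation between the first and last planes of a level-$k$ cell, at equal transverse positions. It is computed in the product of the cell with two good level-$k$ cells, and minimized over these cells and over their core positions. Let $F$ be the corresponding minimum for a passage through the middle.

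In part (a), for $k\le k_*$, define $\tilde f$ in the same way, but using good transverse cells of level $k_*$ and their clean points. Define $\tilde F$ likewise for $k\ge2$. There is $c_1(p)>0$ such that
$$
f\ge c_1\min(1,m_k^2F),\qquad\tilde f\ge\max(f,c_1\tilde F),\qquad F\ge\tfrac12(g/4)^j\prod_{i=1}^jf_i.\tag{17}
$$
The last inequality is for $k\ge2$, and also holds with tildes.

The first inequality is Eq. (6), applied to two facing octants and the $m_k^2$ passages between them, together with Eq. (16). The last follows by placing in series the bad cells, the rows of good cells, and at most $2j+1$ bonds.

For the second, $\tilde f\ge f$ follows from (i). For $k\ge2$, $\tilde f\ge g^2\tilde F$ follows by placing the flanks in series with the middle. For $k=1$, apply Eq. (6) to the two planes bounding the gap, using a $\rho\times\rho$ patch of chains with $\rho\le r$. By (v) this gives a correlation of at least $c\rho^{-1/2}\min(1,\rho^2F)$. Take $\rho=\min(r,\lceil F^{-1/2}\rceil)$, and cross the flanks along a straight line.

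With $C_1=4/(gc_1)$, Eq. (17) gives by induction
$$
F^\kappa\tilde F^{1-\kappa}\ge1/V,\qquad f^\kappa\tilde f^{1-\kappa}\ge c_1/v.\tag{18}
$$
For the second bound, distinguish the cases $m_k^2F\ge1$ and $m_k^2F<1$. Since $\tilde f\ge f$, level-$k_*$ cells have $\tilde f\ge c_1/v$. Passages at clean points therefore continue the induction with $\kappa=1$.

A good cell has $F\ge V^{-4/3}\ge m_k^{-1/15}$, which is Eq. (12). This step at level $k$ uses Eq. (16) only at level $k-1$, so the two inductions close together.

Next we show that bad cells are rare. Let $\psi_k=[V^\sigma\mathbf 1_{\rm bad}]$ at level $k$. It bounds both the probability of being bad and $[v^\sigma\mathbf 1_{\rm bad}]$. Also $[v^\sigma\mathbf 1_{v>1}]\le m_k^{-2\kappa\sigma}\psi_k$.

For large $m$, the event $V>m_k^{1/20}$ requires either $j\ge2$, or $j=1$ and $v_1>1$. Each bad cell in the middle has at most $2m_k$ possible positions. If $\psi_{k-1}\le m_k^{-8}$, summing over $j$ gives
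$$
\psi_k\le Cm_km_{k-1}^{-2\kappa\sigma}\psi_{k-1}+Cm_k^2\psi_{k-1}^2\le C'm_k^{1-2\kappa\sigma}\psi_{k-1},\tag{19}
$$
where $\kappa$ is the value at level $k-1$. In both parts $2\kappa\sigma>1$, and in part (a) $2\kappa\sigma\ge3/2$. For large $m$, therefore, $\psi_{k-1}\le m_k^{-8}$ implies $\psi_k\le\frac12m_{k+1}^{-8}$.

To start the recursion, note that $[F^{-\sigma}]<\infty$ at level 1, because $\sigma<s$. In part (b) this gives $\psi_1\to0$ as $w\to\infty$. In part (a),
$$
V=\max\big(F^{-13/16},\,r^{-3/8}F^{-1}\big).
$$
Since $13\sigma/16<0.9$, the contribution of the first term to $\psi_1$ tends to zero as $w\to\infty$, uniformly in $1<s\le1.1$. The second is made small by choosing $r$ large, depending on $T$. Thus the required thickness $w$ does not depend on $T$.

The demand for a clean point adds at most $m_{k_*}(1-c')^{N_{k_*}/N_{j_*}}$ to $\psi_{k_*}$. Here $c'>0$ is the probability that a good level-$j_*$ cell has no empty slot. This addition is below $\frac12m_{k_*+1}^{-8}$ for large $k_*$.

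We conclude that $\psi_k\le m_{k+1}^{-8}$ at all levels. In part (a), Eq. (19) above level $k_*$ also gives
$$
\psi_k=O(N_k^{-1-\eta})\quad\text{for some }\eta>0.\tag{20}
$$

The conditioning at the origin thus has probability at least $p/2$ per axis, and we may work under it. A level-$k$ cell contains on average at most $2m_k(1+Cm_k\psi_{k-1})$ cells of level $k-1$. Its mean length is therefore at most $2N_k/p$.

Part (b) now follows. Choose $k$ with $N_k\le pL/40<N_{k+1}$, and take the first $\lfloor pL/(40N_k)\rfloor$ level-$k$ cells on each axis. With probability at least $1/2$ they are all good and fit within $L/2$. By Eq. (16), at least $(pL/80)^3$ sites then have pairwise correlations of at least $g$. So $n_0>0$ for any fixed $s>1/2$, once $w$ is large. Together with $n_0=0$ for $s<1/2$, this proves (b).

To complete part (a) we need loops with $\mathbb EW-1=O(1/L)$. The paths above lose a constant factor at every level, so we use them only sparingly.

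Call every good level-1 cell *smooth*. A good cell of level $k\ge2$ is smooth if its middle is empty and at most one of its sub-cells is not smooth. We decompose such a cell into *stations*. Its nonsmooth sub-cell, or its first sub-cell if all are smooth, is a station. The other sub-cells are decomposed in turn. All level-1 cells reached in this way are stations.

Fix a large level $n$, and put $N=N_n$ and $n'=\lceil20/p\rceil+3$. Suppose that the first level-$n$ cells along $y$ and $z$ are good, and that the first $n'$ along $x$ are smooth. Suppose also that the transverse cells fit in the torus, and that $L$ is the right end of a station in the last $x$ cell. The stations in $[0,L)$ then close into a ring.

A level-$k$ *column* is a product of level-$k$ cells from the two transverse cores. The loop picks a level-$(n-1)$ column uniformly. At each station of level $k$, it follows the box path from its current transverse position to a uniform position in the same level-$k$ column. The ring has at least two stations of level $n-1$, and each of them forgets the previous position. This defines a closed loop, and the two ends in each station are independent and spread.

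Let $Q_i$ be the mean overlap weight in station $i$, given the entry and exit positions of both loops. We claim that along any open run of consecutive stations, and for any starting positions,
$$
\mathbb E\prod_iQ_i\le\Lambda+1.\tag{21}
$$
Let $U_k$ be the supremum of the left side over runs in which all stations but the last have level at most $k$. Then $U_0\le\Lambda$. Such a run has at most $n_k$ stations of level $k$, where $n_k=8m_{k+2}$ for $k\ge2$ and $n_1=16m_2m_3$.

Cut the run after each level-$k$ station. Let $H_i$ be the mean weight of piece $i=0,1,\dots$, given the positions at the cuts. Then $1\le H_i\le\Lambda U_{k-1}$ and $\mathbb EH_0\le U_{k-1}$. The positions at the cuts are independent and uniform in their level-$k$ columns, so the even and the odd pieces each form an independent family.

For $i\ge1$, stations below level $k$ contribute only if the two loops start the piece in the same level-$(k-1)$ column. This has probability at most $(2m_k)^{-2}$. By Eq. (13),
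$$
\mathbb E(H_i-1)\le U_{k-1}m_k^{-2}+m_k^{-3/2},
$$
with $\alpha_k-1$ in place of $m_k^{-3/2}$ for the last piece. As long as $U_{k-1}\le\Lambda+1$, Eq. (14) gives
$$
U_k-U_{k-1}\le C\big(n_km_k^{-3/2}+\alpha_k-1\big).
$$
These increments sum to less than 1 for large $m$ and $w$, which proves Eq. (21).

Remove one station of level $n-1$ from the ring by the first inequality in Eq. (14). For the remaining open run use
$$
\prod_iQ_i-1=\sum_i(Q_i-1)\prod_{j>i}Q_j,
$$
and apply Eq. (21) to the later stations. We obtain
$$
\mathbb EW-1\le C\sum_i\mathbb E(Q_i-1)\le C\sum_i(N_{k_i}/N)^2\,\bar\delta_i.\tag{22}
$$
Here $k_i$ is the level of station $i$, and $\bar\delta_i\le1$ is the average of $\delta$ over its boxes. We bound this by the sum over all stations of the $n'$ cells, which does not involve $L$.

Constants may now depend on $T$ and $w$, but not on $n$. Let $d_k$ be the mean of $\delta(B)$ over good cells. Let $u_k$ be the probability that a good level-$k$ cell is not smooth. The flank cells of a good cell are independent good cells, except at level $k_*$, where the conditioning costs a bounded factor.

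A station of level $k\ge2$ is either first in its parent or nonsmooth. The disorder average of the sum in Eq. (22) is thus at most
$$
\frac CN\Big(N_1+\sum_{k\ge2}N_k\Big(\frac{d_k}{m_{k+1}}+u_k\Big)\Big).\tag{23}
$$
From Eq. (15), and from the definition of smoothness,
$$
d_k\le\frac{C_0}{m_k}d_{k-1}+Cm_k\psi_{k-1},\qquad u_k\le4m_k\psi_{k-1}+8m_k^2u_{k-1}^2,
$$
up to that bounded factor in $d_{k_*}$.

Take $C_0\ge1$. By Eq. (20), the first recursion gives $N_kd_k=O((2C_0)^k)$. We now fix $D=4C_0$, which depends only on $p$. The terms in $d_k$ in Eq. (23) are then summable.

Since $u_1=0$, the second recursion gives $u_k\le m_k^{-6}$. It follows that $u_k\le4m_k\psi_{k-1}+m_k^{-3}u_{k-1}$, and so $\sum N_ku_k<\infty$. Equation (23) is therefore $O(1/N)$.

By Markov's inequality, the following hold together with probability at least $1/2$:

- The transverse cells are good, with lengths at most $20N/p$.
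- The $n'$ cells along $x$ are smooth, with total length at most $20n'N/p$.
- The sum in Eq. (22) is at most $C/N$.

The last $x$ cell then contains at least $N/2w$ right ends of stations. All lie beyond $20N/p+2N$, so the transverse cells fit in the corresponding torus. Only $O(N/w)$ multiples of $w$ are available for these ends. Hence some deterministic $L$ of order $N$ is such an end with probability bounded below. For that $L$, Eq. (5) gives $[\Upsilon]\ge cL$. Letting $n\to\infty$ proves $\rho_s>0$, and completes (a).

Finally we prove (c). Added couplings preserve order, so $n_0>0$ at $s=0.6$. It suffices to show that $\rho_s=0$ at $s=0.9$. Wire the planes bounding each nonempty gap. Inside the gap, raise all $x$ couplings to $K$ and all transverse couplings to $K'=cK/w^2$.

Let $H(x)$ be the sum of $G$ from a site at depth $x$ to all sites of the last plane of the gap, and let $d(x)$ be the distance to that plane. Apply (iii), taking as inner set the line through the site and the transverse bonds attached to it. This gives
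$$
H(x)\le\lambda^{d(x)}+2K'\sum_{x'}\lambda^{|x-x'|}H(x').
$$
For small $c$ we have $2K'\sum_{j\in\mathbb Z}\lambda^{0.1|j|}\le1/2$, and hence $H\le2\lambda^{0.9d}$. Since $\lambda^{0.9w}=q$, Eq. (8) gives $\Upsilon_i\le CL^2q^{\ell_i}$. As $[q^{-\ell}]=\infty$, we find $\rho_s=0$.

To conclude, we have located exactly the superfluid transition of a three-dimensional correlated defect network, and shown that $\rho_s$ vanishes there to infinite order. This strengthens the finite slope found in Ref. [5]. It also shows that the Weinrib–Halperin value $\nu=2$ does not describe every network with planar correlations. Condensation occurs at a separate transition, near $2T_s$, around which $\rho_s$ is identically zero.

Our proof requires thick walls, and it establishes $\rho_s>0$ along a sequence of system sizes, as in Eq. (2). It does not determine the heat capacity singularity, or the exponents of the independent-line and additive-plane ensembles simulated in Ref. [5].

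---

[1] E. Kim and M. H. W. Chan, Nature **427**, 225 (2004).

[2] D. Y. Kim and M. H. W. Chan, Phys. Rev. Lett. **109**, 155301 (2012).

[3] M. Boninsegni *et al.*, Phys. Rev. Lett. **99**, 035301 (2007).

[4] M. W. Ray and R. B. Hallock, Phys. Rev. Lett. **100**, 235301 (2008).

[5] H. Meier, M. Wallin, and S. Teitel, arXiv:1211.5378.

[6] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[7] A. Weinrib and B. I. Halperin, Phys. Rev. B **27**, 413 (1983).

[8] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[9] P. Mohan, P. M. Goldbart, R. Narayanan, J. Toner, and T. Vojta, arXiv:1003.5201.

[10] D. Pekker, G. Refael, and E. Demler, arXiv:1003.4723.

[11] P. Dario and C. Garban, arXiv:2311.16546.

[12] J. Jonasson, E. Mossel, and Y. Peres, Random Struct. Algorithms **16**, 333 (2000); C. Hoffman, Commun. Math. Phys. **254**, 1 (2005); M. R. Hilário, M. Sá, R. Sanchis, and A. Teixeira, arXiv:1912.03320.

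[13] M. Könenberg, T. Moser, R. Seiringer, and J. Yngvason, arXiv:1407.3568.

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[16] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

[17] See C. Benassi, B. Lees, and D. Ueltschi, arXiv:1611.06019, Corollary 1.2, and references therein.

[18] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[19] D. van Engelenburg and M. Lis, arXiv:2303.08596.

[20] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[21] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, arXiv:2109.01617. The use of path overlaps goes back to I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998).

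[22] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
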